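\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}{Example}

\newcommand{\hole}{\square}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\bud}{\mathsf{bud}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\stem}{\mathsf{stem}}
\newcommand{\app}[1]{\langle #1\rangle}
\newcommand{\enc}[1]{\lfloor #1\rfloor}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}

\title[Context Unification modulo Associativity and Commutativity]{Context Unification modulo\\ Associativity and Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

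\begin{abstract}
We show that context unification is decidable in polynomial space when any
symbols are declared associative, commutative, or both. This solves a problem
posed by Gasc\'on, Lohrey, Maneth, Reh and Sieber. The bound holds for ranked
terms, for unranked trees, and for grammar-compressed input. Negated equations
are allowed, so it holds for the whole existential theory. We obtain the same
bound for the existential theory of free forest algebras. The algorithm follows
a tree contraction of a solution and checks each contraction step by word
equations and linear Diophantine equations.
\end{abstract}

\maketitle

\section{Introduction}

A context is a term with exactly one hole. Context unification, which goes back
to Comon~\cite{Comon} and Schmidt-Schau\ss{} (see~\cite{SchmidtSchauss}), asks
for a solution of equations in which some unknowns stand for terms and others
for contexts. It contains the satisfiability problem for word equations, which
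is decidable~\cite{Makanin} and in $\PSPACE$~\cite{Plandowski}. It is also a
restriction of second-order unification, which is undecidable~\cite{Goldfarb}.
Its own status was open for about two decades, until Je\.z~\cite{Jez} placed it
in $\PSPACE$ by his recompression method. He also gave an exponential time bound
in the presence of regular tree constraints.

Je\.z's results concern syntactic equality. In rewriting, in theorem proving and
for unordered data, one often compares trees modulo associativity and
commutativity. Without context variables the resulting problems are well
understood; see~\cite{BaaderSchulz} for combination results that include
disequations. For unranked trees, Kutsia, Levy and Villaret~\cite{KLV} relate
sequence variables to a restricted form of context unification. Kutsia and
Marin~\cite{KM} allow sequence and context variables together, under
restrictions that reduce the problem to matching. Matching with unranked
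associative and commutative symbols is treated in~\cite{DKM}.

Gasc\'on, Lohrey, Maneth, Reh and Sieber~\cite{GLMRS} proved that equality of
grammar-compressed unranked trees modulo associativity and commutativity can be
tested in polynomial time. They asked whether context unification is decidable
modulo these laws. Their equality test sorts the children of commutative nodes.
With context variables this idea fails, because the place of the hole in the
sorted order depends on the argument. In fact, a solution may admit no
consistent ordering at all.

\begin{example}
Take three distinct leaves $a_1,a_2,a_3$ and the equations $X_i(a_j)=X_j(a_i)$
for $i<j$. If $c$ is commutative, then $X_i=c(a_i\,\hole)$ is a solution. There
is no syntactic solution: at the position of the hole of $X_1$, the context
$X_2$ would have the leaf $a_2$ and $X_3$ would have the leaf $a_3$,
contradicting $X_2(a_3)=X_3(a_2)$.
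\end{example}

This paper makes the following contributions.

\subsection{\bf Equations modulo associativity and commutativity.}
The input is an alphabet, a set $\As$ of associative symbols, a set $\Cs$ of
commutative symbols, and a Boolean combination of equations with tree variables
and context variables. The sets $\As$ and $\Cs$ may overlap. We show that
satisfiability is in $\PSPACE$, both for unranked trees and for ranked terms
(Theorem~\ref{thm:main}). The equations may be given by forest straight-line
programs (Corollary~\ref{cor:fslp}). We are not aware of an earlier decidability
proof for a single commutative binary symbol together with free symbols, or for
negated equations when $\As=\Cs=\emptyset$.

There is little room for improvement in three directions. A smaller complexity
class would also improve the known bound for word equations. One quantifier
alternation gives an undecidable problem already in the syntactic
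case~\cite{Vorobyov}. Finally, we allow sequence variables provided that each
occurs below one fixed symbol, and without this proviso the problem is
undecidable (Proposition~\ref{prop:undec}).

\subsection{\bf Equations over forest algebras.}
The result is derived from a theorem on many-sorted forests, in which siblings
are ordered in some sorts and unordered in others, and variables are constrained
by a finite algebra (Theorem~\ref{thm:sorted}). With one ordered sort it shows
that the existential theory of the free forest algebras of Boja\'nczyk and
Walukiewicz~\cite{BW} is in $\PSPACE$ (Corollary~\ref{cor:forest}).

We contract a solution by two alternating operations, variants of the rake and
compress operations of Miller and Reif~\cite{MR}. The first merges each maximal
group of sibling leaves, and the second merges each maximal unary path. From
Je\.z~\cite{Jez} we take the idea of popping the ends of variables so that
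compression can be performed on the equations. We also adapt his argument that a
context variable is responsible for only a bounded number of new variables.

Two ingredients are different. First, a group or path of any length is merged in
one step. Whether the merged pieces can be equal or distinct as required is then
a question about words or about vectors of natural numbers, which we pass to
known algorithms. Unordered siblings therefore never have to be ordered. Second,
contraction is arranged to be a bijection, and we keep a polynomial stock of
letters at each of its stages. This is what makes negation possible.

\section{Sorted forests and their equations}

\subsection{\bf Forests and contexts.}
Let $S$ be a finite set of \emph{sorts}, each declared \emph{ordered} or
\emph{commutative}. An \emph{alphabet} is a possibly infinite set of letters. A
letter is either a \emph{constant} of some sort $s$ or a \emph{unary letter} of
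some sort $r\to s$. Trees and forests are defined together.
\begin{itemize}
\item The \emph{forests} of sort $s$ form the free monoid over the trees of sort
$s$ if $s$ is ordered, and the free commutative monoid over these trees if $s$
is commutative. The empty forest is $\eps$.
\item A \emph{tree} of sort $s$ is a constant of sort $s$ or has the form
$f(u)$, where $f$ has sort $r\to s$ and $u$ is a forest of sort $r$. In the
second case the tree is \emph{inner} and $u$ is the \emph{child forest} of its
root.
\end{itemize}
A unary letter thus takes one forest, but can have any number of children. The
\emph{trees of} a forest are its top-level factors, counted with multiplicity.
They are \emph{siblings} of each other. Two siblings are \emph{adjacent} if they
are consecutive or their sort is commutative.

A \emph{context} of sort $r\to s$ is a forest of sort $s$ in which an additional
symbol $\hole$, the \emph{hole}, occurs exactly once, in the place of a constant
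of sort $r$. We write $C\app{u}$ for the result of replacing the hole of $C$ by
the forest $u$, and $C\circ D$ for composition of contexts. A unary letter $f$
is identified with $f(\hole)$. A \emph{chain} is a composition of unary letters.
The empty chain is $\hole$.

\subsection{\bf Types and morphisms.}
A \emph{finite algebra} $Q$ consists of finite monoids $Q_s$ ($s\in S$) and sets
$Q_{r,s}$ of maps $Q_r\to Q_s$. The monoid $Q_s$ is commutative if $s$ is, the
sets $Q_{r,s}$ are together closed under composition, and $Q_{s,s}$ contains all
maps $q\mapsto q_1qq_2$. As an input, $Q$ is given by the tables of all these
monoids and maps. Their elements are called \emph{types}, and types of different
sorts count as different.

From now on every constant $c$ of sort $s$ has a type $\tp(c)\in Q_s$ and every
unary letter $f$ of sort $r\to s$ has a type $\tp(f)\in Q_{r,s}$. By evaluation,
every forest and every context has a type.

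A \emph{morphism} $g$ maps constants to forests and unary letters to contexts,
in each case of the same type. It extends to forests and contexts by
$g(uv)=g(u)g(v)$, $g(f(u))=g(f)\app{g(u)}$ and $g(\hole)=\hole$, and the
extension preserves types.

\subsection{\bf Systems.}
An \emph{expression} is a forest in which \emph{forest variables} may be used
like constants and \emph{context variables} like unary letters. Every variable
has a type. The child forest of an occurrence of a context variable is its
\emph{argument}. A \emph{substitution} is a morphism that changes only
variables.

A \emph{system} $E$ is a finite list of equations $e=e'$ and disequations
$e\ne e'$ between expressions of equal sort. These expressions are the
\emph{sides} of $E$. The size $|E|$ is the number of nodes plus the number of
sides. A \emph{solution} over an alphabet $\Gamma$ is a substitution with
variable-free values over $\Gamma$ that makes all equations and disequations
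true.

\subsection{\bf Words and vectors.}
We use two known results.
\begin{enumerate}[(F1)]
\item Given a finite alphabet and a Boolean combination of word equations and
regular constraints, the latter specified by finite automata, satisfiability can
be decided in $\PSPACE$ \cite{Plandowski,DGH}.
\item Solvability of a system of linear equations and inequalities with integer
coefficients over $\mathbb N$ is in $\NP$ \cite{Papadimitriou}.
\end{enumerate}

\section{Contraction of forests}\label{sec:contraction}

\subsection{\bf Normal forests.}
Contraction alternates between two sorts of alphabets, which we call even and
odd. Their letters are divided into \emph{kinds}. In an \emph{even} alphabet,
every unary letter is a \emph{stem} and every constant is a \emph{bud} or a
\emph{gap}. An even alphabet also has a \emph{threshold} $\theta\in\{0,2\}$. An
\emph{odd} alphabet has stems, buds and gaps, and a second kind of unary letters
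called \emph{links}. The \emph{class} of a letter consists of its kind and its
type.

A forest is \emph{normal} if each of its trees is a gap or a normal tree, and no
two of these gaps are adjacent. The \emph{normal trees} are the following, where
$f$ is a stem.
\begin{itemize}
\item Over an even alphabet: the buds, and the trees $f(u)$ where $u$ is a
normal forest with at least $\theta$ trees that are not gaps.
\item Over an odd alphabet: $f(c)$ for a bud $c$; $f(p(t))$ for a link $p$ and a
normal tree $t$; and $f(u)$ for a normal forest $u$ with at least two trees that
are not gaps.
\end{itemize}
The input alphabet will be regarded as even, with threshold $0$ and without
gaps. Over such an alphabet every forest is normal.

\subsection{\bf Derived alphabets.}
Each even or odd alphabet $\Gamma$ has a \emph{derived alphabet} $\Gamma^+$. Its
letters are written $\mathsf{kind}[P]$, where the \emph{pattern} $P$ is a forest
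or context over $\Gamma$. A letter has the sort and type of its pattern.

Let $\Gamma$ be even. A \emph{block} is a normal forest consisting of constants
only. The alphabet $\Gamma^+$ is odd and contains
\begin{itemize}
\item $\stem[f]$, identified with $f$, for every stem $f$ of $\Gamma$,
\item $\gap[b]$ for every nonempty block $b$,
\item $\bud[b]$ for every block $b$ with at least $\theta$ buds,
\item $\link[b\,\hole\,b']$ for all blocks $b,b'$ that have at least $\theta-1$
buds together, where $b'=\eps$ in a commutative sort.
\end{itemize}

Let $\Gamma$ be odd. A chain $f_0\circ p_1\circ f_1\circ\dots\circ p_k\circ f_k$
with $k\ge0$, stems $f_j$ and links $p_j$ is \emph{alternating}. The alphabet
$\Gamma^+$ is even with threshold $2$ and contains
\begin{itemize}
\item $\stem[w]$ for every alternating chain $w$,
\item $\bud[w\app{c}]$ for every alternating chain $w$ and bud $c$ of matching
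sort,
\item $\gap[c]$ for every gap $c$ of $\Gamma$.
\end{itemize}
In both cases, $h$ denotes the morphism that maps every letter of $\Gamma^+$ to
its pattern.

\subsection{\bf The contraction map.}
We define a map $\kappa$ in the opposite direction. The formulas also make sense
for forests that are not normal if we temporarily admit letters with arbitrary
patterns.

Let $\Gamma$ be even. Write a forest as $u=b_0t_1b_1\cdots t_kb_k$ with inner
trees $t_j=f_j(u_j)$ and products of constants $b_j$. In a commutative sort all
constants are put into $b_0$. Omitting all factors $\gap[\eps]$, let
\begin{align*}
\kappa(u)&=\gap[b_0]\;f_1(\lambda(u_1))\;\gap[b_1]\cdots
 f_k(\lambda(u_k))\;\gap[b_k],\\
\lambda(u)&=\begin{cases}
\bud[b_0]&\text{if }k=0,\\
\link[b_0\,\hole\,b_1](\kappa(t_1))&\text{if }k=1,\\
\kappa(u)&\text{if }k\ge2.
\end{cases}
\end{align*}

Let $\Gamma$ be odd, and consider forests in which no child forest is empty.
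Call a forest \emph{wide} if it has at least two trees. Every inner tree has a
unique form $w\app{c}$ or $w\app{u}$, where $w$ is a nonempty chain, $c$ is a
constant and $u$ is wide. Let $\kappa$ act on a forest tree by tree, with
\[
\kappa(c)=\gap[c],\qquad
\kappa(w\app{c})=\bud[w\app{c}],\qquad
\kappa(w\app{u})=\stem[w](\kappa(u)).
\]
In both cases $h(\kappa(u))=u$, so $\kappa$ preserves types.

\begin{example}
Over the input alphabet, with one ordered sort, $\kappa$ maps the tree
$f(a\;g(b\,g(c))\;g(ab)\;c)$ to
\[
f\bigl(\gap[a]\;\;g(\link[b\,\hole](g(\bud[c])))\;\;g(\bud[ab])\;\;\gap[c]\bigr).
\]
A second contraction yields one stem whose children are a gap, two buds and
another gap.
\end{example}

\begin{lemma}\label{lem:bijection}
The maps $\kappa$ and $h$ are mutually inverse bijections between the normal
forests over $\Gamma$ and the normal forests over $\Gamma^+$.
\end{lemma}

\begin{proof}
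Let $\Gamma$ be even and $u$ normal. The map $\lambda$ is applied only to child
forests, which have at least $\theta$ trees that are not gaps. If $k=0$, then
$b_0$ has at least $\theta$ buds. If $k=1$, then $b_0$ and $b_1$ together have
at least $\theta-1$ buds. Thus all letters of $\kappa(u)$ belong to $\Gamma^+$.
The three cases of $\lambda$ give the three forms of normal trees over
$\Gamma^+$, so $\kappa(u)$ is normal.

Conversely, $h$ maps gaps to nonempty blocks and, by induction, normal trees to
inner normal trees. Here the conditions on the patterns of buds and links
guarantee the threshold. In an ordered sort, different blocks among the same
siblings are separated by an inner tree. In a commutative sort there is at most
one such block. Hence $h(v)$ is normal for normal $v$. Moreover, the
factorizations used to compute $\kappa(h(v))$ are those displayed by $v$, so
$\kappa(h(v))=v$.

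Let $\Gamma$ be odd. Unfolding the definition, the normal trees are exactly the
trees $w\app{c}$ and $w\app{u}$ where $w$ is alternating, $c$ is a bud, and $u$
is a normal forest with at least two trees that are not gaps. These
representations are unique. By induction they correspond to the two forms of
normal trees over $\Gamma^+$.
\end{proof}

\section{Steps between systems}\label{sec:steps}

A \emph{configuration} $(\Delta,E)$ consists of an even or odd alphabet $\Delta$
and a system $E$ over $\Delta$. A \emph{solution of the configuration} is a
solution of $E$ over $\Delta$ under which all sides become normal. The
configuration is \emph{finite} if $\Delta$ is finite.

Over an even alphabet, a \emph{flat expression} is a stem, a product $d$ of
constants and forest variables, or a context $d\,\hole\,d'$ made of two such
products. Over an odd alphabet it is a composition of unary letters and context
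variables, possibly empty and possibly applied to a constant. A substitution is
\emph{flat} if it maps forest variables to products of constants and context
variables to chains.

There is a \emph{step} $(\Delta,E)\to(\Delta',E')$ if $\Delta'$ has the same
parity as $\Delta^+$ (and the same threshold, if even) and the following
conditions hold.
\begin{enumerate}[(S1)]
\item There is a substitution $\tau$ such that $\tau(E)$ results from $E'$ by
replacing every occurrence of a letter with a flat expression over $\Delta$.
Different occurrences of one letter may be replaced differently. The variables
of these flat expressions do not occur in $E'$.
\item There are a class-preserving injection $\iota\colon\Delta'\to\Delta^+$ and
a flat substitution $\alpha$ over $\Delta$ with the following property: whenever
an occurrence of a letter $c$ is replaced with $d$ in (S1), the pattern of
$\iota(c)$ is $\alpha(d)$.
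\end{enumerate}
The \emph{witness} of the step consists of $\tau$ and the list of replacements.
It does not include $\iota$ or $\alpha$, whose values may be very long.

\begin{lemma}\label{lem:sound}
If $(\Delta,E)\to(\Delta',E')$ and $(\Delta',E')$ has a solution, then so does
$(\Delta,E)$.
\end{lemma}

\begin{proof}
Let $\sigma'$ be a solution of $(\Delta',E')$ and let $g=h\circ\iota$. Since
$\iota$ is injective and preserves classes, Lemma~\ref{lem:bijection} shows that
$g$ maps normal forests injectively to normal forests. Define $\sigma$ as
$g\circ\sigma'$ on the variables of $E'$ and as $\alpha$ on the variables of the
flat expressions. By (S1) and (S2),
\[
\sigma(\tau(e))=g(\sigma'(e'))
\]
for corresponding sides $e$ of $E$ and $e'$ of $E'$. Therefore $\sigma\circ\tau$
makes all sides normal and satisfies the equations and disequations of $E$.
\end{proof}

\begin{lemma}\label{lem:check}
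Given $Q$, two finite configurations and a proposed witness, one can check in
polynomial space whether the witness defines a step.
\end{lemma}

\begin{proof}
Condition (S1) is a comparison of explicit expressions. It can be done by
recursively sorting siblings of commutative sort.

For (S2), introduce an unknown $z_c$ for each $c\in\Delta'$, standing for the
pattern of $\iota(c)$. We have to satisfy these conditions:
\begin{itemize}
\item $z_c$ is the pattern of a letter of $\Delta^+$ in the class of $c$;
\item $z_c\ne z_{c'}$ for distinct letters $c,c'$ of the same class;
\item $z_c=d$ for every replacement of $c$ with $d$;
\item every variable of a flat expression has a flat value of its own type.
\end{itemize}
If $\Delta$ is even, we represent products of constants of commutative sort by
their vectors of multiplicities, and a link pattern $b\,\hole$ of such a sort by
the vector of $b$. All other patterns and flat values are represented by words
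over $\Delta\cup\{\hole\}$. In particular, a chain is the word of its letters,
followed by the constant if it is applied to one. No condition involves both
words and vectors.

For words, the first and last conditions are regular constraints with automata
of polynomial size. An automaton stores the kind of the last letter, the number
of buds up to two, and the type of the part read so far. For a link it stores
one type for each side of the hole. Thus (F1) applies.

For vectors $(n_a)_a$, the conditions on the numbers of gaps and buds are
linear. A type condition has the form $\prod_a\tp(a)^{n_a}=q$ in some $Q_s$. We
guess each factor and check their product. The exponents that give a prescribed
power form an empty set, a singleton, or an arithmetic progression, with
parameters at most $|Q_s|$. For a disequation we guess a coordinate and the
direction of a strict inequality. Now (F2) applies.
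\end{proof}

\section{Contraction of solutions}\label{sec:solutions}

Let $\sigma$ be a solution of $(\Gamma,E)$. A \emph{contraction} of
$(\Gamma,E,\sigma)$ is a step $(\Gamma,E)\to(\Gamma^+,E')$ in which $\iota$ is
the identity, together with a substitution $\sigma'$ over $\Gamma^+$ such that
\begin{equation}\label{eq:contraction}
\sigma'(e')=\kappa(\sigma(e))
\quad\text{for corresponding sides $e$ of $E$ and $e'$ of $E'$.}
\end{equation}
By Lemma~\ref{lem:bijection}, $\sigma'$ is then a solution of $(\Gamma^+,E')$.

We construct contractions by first replacing variables with expressions in new
variables, and adjusting $\sigma$ so that the values of the sides do not change.
A new variable gets the type of its value. One of the new variables may inherit
the name of the variable that is replaced.

\subsection{\bf Even alphabets.}

\begin{lemma}\label{lem:rake}
If $\Gamma$ is even, then $(\Gamma,E,\sigma)$ has a contraction. In $E'$ all
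child forests are nonempty, and $\sigma'$ gives every forest variable a nonempty
value.
\end{lemma}

\begin{proof}
\emph{Splitting.} For every context variable $X$, with value $C$, do the
following.
\begin{enumerate}[(a)]
\item If $C=u\,\hole\,v$, replace $X$ with $y\,\hole\,z$, where $y,z$ are new
forest variables with values $u,v$.
\item Otherwise, suppose that $E$ contains an occurrence $X(e)$ such that
$\sigma(e)$ has no inner tree. Write $C=C'\circ(u\,\hole\,v)$, where the hole of
$C'$ has no siblings. Replace $X$ with $X(y\,\hole\,z)$ and give $X,y,z$ the
values $C',u,v$.
\end{enumerate}
In both cases $y$ and $z$ are called \emph{offspring} of $X$. Afterwards, no
value of a context variable has its hole at the top level.

\emph{Popping.} A nonempty forest is \emph{trimmed} if its sort is ordered and
its first and last trees are inner, or if its sort is commutative and all its
trees are inner. Below, $b$, $b_j$ are products of constants, and $\beta$,
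$\beta_j$ are new forest variables with these values, called \emph{block
variables}. Block variables with empty value are left out.

The value of a forest variable $x$ is $b$ or $b_1ub_2$ with $u$ trimmed. Replace
$x$ with $\beta$ or with $\beta_1x\beta_2$, where $x$ now has value $u$. The
value of a context variable $X$ is
\[
(b_1\,\hole\,b_2)\circ C\circ(b_3\,\hole\,b_4),
\]
where $C$ is trimmed and no constant is adjacent to its hole. Replace $X$ with
$\beta_1X(\beta_3\,\hole\,\beta_4)\beta_2$, where $X$ now has value $C$.

Let $\tau$ be the result of splitting and popping. The variables of $\tau(E)$
other than block variables are \emph{core variables}. A context variable is
\emph{closed} if the hole in its value has no siblings, and \emph{open}
otherwise. If $X$ is open, its hole has an inner sibling. Also, rule (b) was not
applied to $X$, so the value of every argument of $X$ has an inner tree.

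\emph{Three identities.} If $u_1,\dots,u_k$ are trimmed, and
$b_1=\dots=b_k=\eps$ in the commutative case, then
\begin{equation}\label{eq:trimmed}
\kappa(b_0u_1b_1\cdots u_kb_k)
=\gap[b_0]\,\kappa(u_1)\,\gap[b_1]\cdots\kappa(u_k)\,\gap[b_k].
\end{equation}
Extend $\kappa$ to contexts by counting the hole as an inner tree that is left
unchanged, and by setting $\lambda(\hole)=\hole$. For the value $C$ of a context
variable $X$, the forest $C\app{u}$ is trimmed, and
\begin{align}
\kappa(C\app{u})&=\kappa(C)\app{\lambda(u)}
 &&\text{if $X$ is closed,}\label{eq:closed}\\
\kappa(C\app{u})&=\kappa(C)\app{\kappa(u)}
 &&\text{if $X$ is open and $u$ has an inner tree.}\label{eq:open}
\end{align}
Indeed, plugging in $u$ can affect the choice of cases only in the child forest
that has the hole among its trees. In the closed case this child forest becomes
$u$. In the open case it becomes $vuv'$, where $v\,\hole\,v'$ has an inner tree
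besides the hole and no constant adjacent to the hole. So $vuv'$ has at least
two inner trees, and
$\lambda(vuv')=\kappa(vuv')=\kappa(v)\kappa(u)\kappa(v')$.

\emph{The new system.} Write a side or child forest of $\tau(E)$ as
$e=d_0e_1d_1\cdots e_kd_k$. Here each $d_j$ is a product of constants and block
variables, and each $e_j$ is a tree whose root is a stem or a core variable. In
a commutative sort we take $d_1=\dots=d_k=\eps$. Every $\sigma(e_j)$ is trimmed.
Define recursively
\begin{align*}
e^\kappa&=\gap[\sigma(d_0)]\;e_1^*\;\gap[\sigma(d_1)]\cdots
 e_k^*\;\gap[\sigma(d_k)],\\
e^\lambda&=\begin{cases}
\bud[\sigma(d_0)]&\text{if }k=0,\\
\link[\sigma(d_0)\,\hole\,\sigma(d_1)](e_1^*)
 &\text{if $k=1$ and $\sigma(e_1)$ is one tree,}\\
e^\kappa&\text{otherwise,}
\end{cases}
\end{align*}
where $x^*=x$, $f(e)^*=f(e^\lambda)$, $X(e)^*=X(e^\lambda)$ for closed $X$, and
$X(e)^*=X(e^\kappa)$ for open $X$. Let $E'$ result from $\tau(E)$ by replacing
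each side $e$ with $e^\kappa$. Put $\sigma'(z)=\kappa(\sigma(z))$ for every core
variable $z$.

A simultaneous induction gives
\[
\sigma'(e^\kappa)=\kappa(\sigma(e)),\qquad
\sigma'(e^\lambda)=\lambda(\sigma(e)),\qquad
\sigma'(e_j^*)=\kappa(\sigma(e_j)).
\]
The first identity follows from \eqref{eq:trimmed}. For the second, note that in
the three cases of $e^\lambda$ the forest $\sigma(e)$ has no, exactly one, and
at least two inner trees, respectively. The third follows from the definitions,
\eqref{eq:closed} and \eqref{eq:open}. This proves \eqref{eq:contraction}.

Every letter of $E'$ or of a value of $\sigma'$ occurs in the contraction of a
normal forest, and hence belongs to $\Gamma^+$. For (S1), replace each gap, bud
or link with the expression $d_j$ or $d_0\,\hole\,d_1$ from which it was made,
and each stem with itself. Then (S2) holds with $\alpha$ the restriction of
$\sigma$ to the block variables. The last statement of the lemma is immediate
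from the construction.
\end{proof}

\subsection{\bf Odd alphabets.}

\begin{lemma}\label{lem:compress}
Let $\Gamma$ be odd. Suppose that all child forests in $E$ are nonempty and that
$\sigma$ gives every forest variable a nonempty value. Then $(\Gamma,E,\sigma)$
has a contraction.
\end{lemma}

\begin{proof}
By the hypothesis, all child forests of $E$ have nonempty values. By normality,
no value contains an empty child forest. Call a context \emph{wide} if it has at
least two trees and its hole has a sibling.

Below, $w,w'$ are chains, and $W,W'$ are new context variables with these
values, called \emph{chain variables}. Chain variables whose value is $\hole$
are left out. The value of a forest variable $x$ is $w\app{c}$ for a constant
$c$, or $w\app{u}$ for a wide forest $u$. Replace $x$ with $W(c)$ or with
$W(x)$, where $x$ now has value $u$.

Every context is a composition of unary letters and contexts $u\,\hole\,v$ with
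$uv\ne\eps$. So the value of a context variable $X$ is $w$, or
$w\circ C\circ w'$ with $C$ wide. Replace $X$ with $W$ or with
$W\circ X\circ W'$, where $X$ now has value $C$. This defines $\tau$. Variables
other than chain variables are again called core variables.

Put $\kappa(\hole)=\hole$. If $C$ is wide and $u$ is nonempty, then $C\app{u}$
is wide and the trees of $u$ lie in a wide forest of $C\app{u}$. No maximal
chain crosses the boundary between $C$ and $u$, and so
\begin{equation}\label{eq:wide}
\kappa(C\app{u})=\kappa(C)\app{\kappa(u)}.
\end{equation}

Each tree in $\tau(E)$ has exactly one of the forms $x$, $X(e)$, $d\app{c}$ and
$d\app{e}$. Here $x$ and $X$ are core variables, $c$ is a constant, and $d$ is a
composition of unary letters and chain variables. In the last form $d$ is
nonempty, and $e$ either has at least two trees or is one tree rooted at a core
variable. In either case $\sigma(e)$ is wide. Translate expressions tree by
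tree:
\[
x^*=x,\quad X(e)^*=X(e^*),\quad
(d\app{c})^*=\kappa(\sigma(d\app{c})),\quad
(d\app{e})^*=\stem[\sigma(d)](e^*).
\]
Note that $(d\app{c})^*$ is a single letter. Let $E'$ be the translation of
$\tau(E)$ and put $\sigma'(z)=\kappa(\sigma(z))$ for core variables $z$.
Induction and \eqref{eq:wide} give $\sigma'(e^*)=\kappa(\sigma(e))$. As before,
all letters used belong to $\Gamma^+$. Conditions (S1) and (S2) hold with the
flat expressions $d\app{c}$ and $d$, and with $\alpha$ the restriction of
$\sigma$ to the chain variables.
\end{proof}

\subsection{\bf The systems stay small.}
Let $\Gamma_0=\Sigma$ be the input alphabet, let $\sigma_0$ be a solution of a
system $E_0$ over $\Sigma$, and put $n=|E_0|$. Apply the constructions of
Lemmas~\ref{lem:rake} and~\ref{lem:compress} alternately. This gives
configurations $(\Gamma_i,E_i)$ with solutions $\sigma_i$, and substitutions
$\tau_i$.

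\begin{lemma}\label{lem:size}
All systems $E_i$ and $\tau_i(E_i)$ have size $O(n)$, with an absolute constant.
Some $E_m$ has no variables.
\end{lemma}

\begin{proof}
\emph{Variables.} A variable that survives a step keeps its number of
occurrences. The only new variables that survive are offspring. These are forest
variables, so they have no offspring themselves. An offspring of $X$ occurs as
often as $X$ does. As long as both survive, it occurs inside the argument of
every occurrence of $X$, because both constructions preserve the ancestor
relation between surviving variables.

Suppose that rule (b) is applied to $X$, on account of an occurrence $X(e)$.
Then $\sigma(e)$ consists of constants only. Every earlier offspring of $X$ that
is still present occurs in $e$, so its value also consists of constants only. It
therefore disappears in this very step. Consequently the surviving offspring of
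$X$ come from the latest application of (b) and from the at most one application
of (a). There are at most four of them, and every $E_i$ has at most $5n$
occurrences of variables. Each $\tau_i$ replaces such an occurrence with $O(1)$
nodes, so $|\tau_i(E_i)|\le|E_i|+O(n)$.

\emph{Tips.} A \emph{tip} is a node that is not a constant and all of whose
children are constants. Forest variables are tips. Let $T(E)$ be the number of
tips in $E$. A letter without a variable among its children keeps these children
under $\tau_i$. Hence $T(\tau_i(E_i))\le T(E_i)+O(n)$.

For the rest of the proof let $i$ be even. A tip of $E_{i+1}$ is a variable or a
stem. If it is a stem, then its children in $\tau_i(E_i)$ were constants and
block variables. It was therefore a tip or the parent of a variable. Thus
$T(E_{i+1})\le T(E_i)+O(n)$.

A tip of $E_{i+2}$ that is a stem comes from a tree $d\app{e}$ of
$\tau_{i+1}(E_{i+1})$ in which every tree of $e$ has the form $d'\app{c}$. The
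value of $e$ is a wide child forest in a normal forest over an odd alphabet, so
it has at least two inner trees. Hence at least two of the compositions $d'$ are
nonempty, and each of these ends in a tip. Different tips of $E_{i+2}$ come from
disjoint trees. It follows that
\[
T(E_{i+2})\le\tfrac12\,T(\tau_{i+1}(E_{i+1}))+5n\le\tfrac12\,T(E_i)+O(n).
\]
Since $T(E_0)\le n$, all the systems have $O(n)$ tips.

\emph{Size.} We count the constants of $E_{i+1}$. By construction, a side or
child forest with $k$ non-constant trees has at most $k+1$ constants among its
trees.
\begin{itemize}
\item Those with $k=0$ are sides or child forests of tips. There are $O(n)$ of
them.
\item One with $k=1$ that has a constant is a side, or is the argument of a
variable, or has a variable as the root of its non-constant tree. There are
$O(n)$ of these as well.
\item For those with $k\ge2$, the numbers $k-1$ sum to at most $T(E_{i+1})$,
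since the tips are the leaves that remain when all constants are deleted. They
contribute at most $3T(E_{i+1})$ constants.
\end{itemize}
So $E_{i+1}$ has $O(n)$ leaves. The construction of Lemma~\ref{lem:compress}
preserves the number of leaves. In $E_{i+2}$ every stem has at least two
children or has a variable as its child. Hence $|E_{i+2}|=O(n)$. Finally, the
translation in Lemma~\ref{lem:rake} increases the size by at most one node per
child forest, so $|E_{i+1}|=O(|E_i|+n)=O(n)$.

\emph{Termination.} Count the stems in the values of the sides of $E_i$. The
first of two contractions preserves this number. The second does not increase
it, and absorbs into a bud every stem that had no inner child over $\Gamma_i$.
So the number decreases strictly with every two contractions until it is zero.
At that point rule (a) removes all context variables, and popping leaves only
block variables. The next system has no variables.
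\end{proof}

\subsection{\bf The alphabets can be kept small.}
Let $L=O(n)$ be the bound from Lemma~\ref{lem:size} and put
$K=|\Sigma|+L^2+L+1$. Choose $\Delta_i\subseteq\Gamma_i$ as follows. From a
class with at most $K$ letters take all letters. From every other class take
exactly $K$ letters, including those that occur in $\tau_i(E_i)$. Then
$\Delta_0=\Sigma$, and $\Delta_i$ contains all letters of $E_i$.

\begin{lemma}\label{lem:stock}
For every $i$ there is a step $(\Delta_i,E_i)\to(\Delta_{i+1},E_{i+1})$ with the
same witness as $(\Gamma_i,E_i)\to(\Gamma_{i+1},E_{i+1})$.
\end{lemma}

\begin{proof}
Only (S2) needs proof. Consider two distinct letters of $E_{i+1}$ in the same
class, with their patterns represented as in Lemma~\ref{lem:check}. If the
patterns are vectors, select a letter of $\Gamma_i$ whose multiplicities differ.
If they are words of equal length, select a letter at a position where they
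differ. If they are words of different lengths, select nothing. Let $Z$ consist
of all selected letters and all letters of $\tau_i(E_i)$. Then
$|Z|\le L^2+L<K$.

There is a class-preserving map $\rho\colon\Gamma_i\to\Delta_i$ that fixes the
letters of $\tau_i(E_i)$ and satisfies
\[
\rho^{-1}(\rho(a))=\{a\}\quad\text{for all }a\in Z.
\]
On a class with at most $K$ letters take the identity. On any other class,
extend the identity on the letters of $\tau_i(E_i)$ to an injection on the
letters of $Z$, and send all remaining letters to one unused letter of
$\Delta_i$.

Applying $\rho$ to patterns sends letters of $\Gamma_{i+1}$ to letters of
$\Delta_i^+$ of the same class. By the choice of $Z$, this is injective on the
letters of $E_{i+1}$. It defines $\iota$ on those letters. If $\alpha$ is the
flat substitution of the original step, then $\rho\circ\alpha$ has the property
in (S2), since $\rho$ fixes all letters in the flat expressions.

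It remains to extend $\iota$ injectively to $\Delta_{i+1}$. For this it suffices
to show that each class of $\Gamma_{i+1}$ either lies in $\Delta_i^+$ or has at
least $K$ members in $\Delta_i^+$. Suppose that it has a member whose pattern
contains a letter $a\notin\Delta_i$. Then the class of $a$ has $K$ letters in
$\Delta_i$. Apply $\rho$ to the pattern, and let one occurrence of $a$ range
over these $K$ letters instead. This gives $K$ different patterns, in the
commutative case too, and they all define letters of $\Delta_i^+$ in the
required class.
\end{proof}

\begin{theorem}\label{thm:sorted}
Given a set of sorts, a finite algebra $Q$, a finite typed alphabet $\Sigma$ and
a system $E$, one can decide in polynomial space whether $E$ has a solution over
$\Sigma$.
\end{theorem}

\begin{proof}
Start from $(\Sigma,E)$, whose solutions are exactly those of $E$. Repeatedly
guess a next configuration and a witness, verify the step by
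Lemma~\ref{lem:check}, and discard the old configuration. Allow only systems of
size at most $L$, witnesses with $O(L)$ nodes, and alphabets with at most $K$
letters per class. A letter is stored as its class and an index, without any
pattern. Accept if the current system has no variables, its sides are normal,
and its equations and disequations are true.

This uses polynomial space. If it accepts, then $E$ is solvable by
Lemma~\ref{lem:sound}. If $E$ is solvable, then Lemmas~\ref{lem:size}
and~\ref{lem:stock} provide an accepting run. Savitch's theorem removes the
nondeterminism.
\end{proof}

\begin{corollary}\label{cor:forest}
Satisfiability of Boolean combinations of equations between sorted forests,
equations between sorted contexts, and tests on the types of variables is in
$\PSPACE$. In particular, the existential theory of the free forest algebra over
a finite alphabet is in $\PSPACE$.
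\end{corollary}

\begin{proof}
Guess the types of the variables and the truth values of the atoms. Add the
equations $x=x$ and $X(\eps)=X(\eps)$, so that every variable must receive a
value. To compare contexts, add a new constant $\#$ of each sort. Exclude it
from all values by taking the product of $Q$ with the monoid $(\{0,1\},\vee)$,
which records whether $\#$ occurs. Two contexts without $\#$ are equal if and
only if they become equal when applied to $\#$. Now use
Theorem~\ref{thm:sorted}. The free forest algebra is the case of one ordered
sort and unary letters only.
\end{proof}

\section{Solving equations modulo associativity and commutativity}

\subsection{\bf The problem.}
Let $\Sigma$ now be a finite set of labels for ordinary unranked ordered trees,
and let $\As,\Cs\subseteq\Sigma$. As in~\cite{GLMRS}, let $\equiv$ be the
congruence generated by
\begin{align*}
a(u\,a(v)\,u')&\equiv a(uvu')&&(a\in\As),\\
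c(t_1\cdots t_k)&\equiv c(t_{\pi(1)}\cdots t_{\pi(k)})&&(c\in\Cs),
\end{align*}
for all possibly empty forests $u,v,u'$, trees $t_j$ and permutations $\pi$. A
tree is \emph{flattened} by applying the first law from left to right as long as
possible. Two trees are equivalent if and only if their flattenings agree up to
permuting the children of nodes with labels in $\Cs$ \cite[Section~6]{GLMRS}.

\emph{Terms} have the forms $x$, $X(e)$ and $a(e_1\cdots e_k)$. Here $x$ is a
variable for trees, $X$ is a variable for trees with one hole (including
$\hole$), and $e$ is a term. Each $e_j$ is a term or a \emph{sequence variable},
which stands for a forest. Every sequence variable belongs to one label and
occurs only directly below that label. An \emph{atom} is an equation
$e\equiv e'$ between two terms, or between two terms that each contain one hole.

In the \emph{ranked} version, every label has a fixed arity, and the labels in
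$\As\cup\Cs$ are binary and obey the usual laws. There are no sequence
variables, and all terms and values respect the arities. Here too, equality
modulo the laws means that the flattenings agree up to commutativity.

\begin{theorem}\label{thm:main}
Given $\Sigma$, $\As$, $\Cs$ and a Boolean combination of atoms, satisfiability
can be decided in polynomial space. This holds in both the unranked and the
ranked version.
\end{theorem}

\begin{proof}
Treat the holes written in atoms as leaves with a new label $\#$, which must not
occur in values. Take the labels as sorts, the commutative sorts being those in
$\Cs$. For labels $a,b$ introduce a unary letter $a^b$ of sort $a\to b$, except
when $a=b\in\As$. For a tree $t=a(t_1\cdots t_k)$ define sorted forests
\[
\enc{t}=t_1^a\cdots t_k^a,\qquad
t^b=\begin{cases}
\enc{t}&\text{if }a=b\in\As,\\
a^b(\enc{t})&\text{otherwise.}
\end{cases}
\]
Then $\enc{t}$ is the child forest of the root of the flattened tree, taken
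modulo commutativity. So $t\equiv t'$ if and only if the root labels agree and
$\enc{t}=\enc{t'}$. Every forest of sort $a$ has the form $\enc{t}$: erase the
superscripts and put $a$ on top.

For a context $C\ne\hole$ with root label $a$, whose hole has a parent labelled
$b$, the same recursion with $\hole^b=\hole$ defines a context $\enc{C}$ of sort
$b\to a$. Every context of this sort arises in this way. For all trees $t$, the
root label of $C\app{t}$ is $a$ and
\begin{equation}\label{eq:encoding}
\enc{C\app{t}}=\enc{C}\app{t^b}.
\end{equation}

Guess the root label of each tree variable. For each context variable, either
replace it with $\hole$ or guess the two labels $a$ and $b$ above. Every term
now has a known root label. Regard a tree variable $x$ with root label $a$ as a
forest variable of sort $a$, and a context variable as one of sort $b\to a$.
Regard a sequence variable $y$ that belongs to $a$ as a forest variable of sort
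$a$. Extend the recursion to terms by
\[
\enc{x}=x,\qquad\enc{X(e)}=X(e^b),\qquad y^a=y.
\]
By \eqref{eq:encoding}, this translation commutes with the assignment of values.
An atom $e\equiv e'$ is false if the root labels differ. Otherwise it is
equivalent to $\enc{e}=\enc{e'}$.

It remains to restrict the values. Give each label $a$ a set $N_a$ of allowed
numbers of children in flattened values. Put $N_\#=\emptyset$. For the other
labels put $N_a=\mathbb N$ in the unranked version. In the ranked version, $N_a$
contains just the arity of $a$ if $a\notin\As$, and $N_a=\{2,3,\dots\}$ if
$a\in\As$. The flattened trees and contexts that obey these restrictions are
exactly the flattenings of permitted values, the hole counting as one child.

Choose $k\ge2$, larger than all arities in the ranked version. Let every $Q_s$
be $\{0,\dots,k,\bot\}$, with addition truncated at $k$ and $\bot$ absorbing.
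Let every $Q_{r,s}$ consist of the maps
\[
q\mapsto q+i\qquad\text{and}\qquad
q\mapsto\begin{cases}j&\text{if }q+i\in N_a,\\ \bot&\text{otherwise,}\end{cases}
\]
for $i,j\in\{0,\dots,k,\bot\}$ and labels $a$. These maps are closed under
composition, and there are polynomially many. Give $a^b$ the map of the second
form with $i=0$ and $j=1$. The type of a forest is then $\bot$ if some node has
a forbidden number of children, and otherwise it is the number of its trees, up
to $k$.

We require that a tree variable with root label $a$ has its type in $N_a$, that
the type of a context variable with root label $a$ maps $1$ into $N_a$, and that
no sequence variable has type $\bot$. These conditions say exactly that the
values are permitted. Corollary~\ref{cor:forest} completes the proof.
\end{proof}

\subsection{\bf Compressed equations.}
A forest straight-line program~\cite{GLMRS} builds a forest by an acyclic set of
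rules that use concatenation and plugging into contexts. It can describe a term
of exponential width and depth if tree and context variables are admitted as
node labels.

\begin{corollary}\label{cor:fslp}
Theorem~\ref{thm:main} remains true for unranked terms with tree and context
variables that are given by forest straight-line programs.
\end{corollary}

\begin{proof}
By the normal form theorem of \cite[Section~3]{GLMRS}, we may assume that every
rule for a nonterminal $A$ has right-hand side $\eps$, $BC$, $B\app{C}$, $a(B)$
or $a(B\,\hole\,C)$. In the last three cases $A$ produces a single tree,
possibly with a hole, and so do $B$ and $C$ in $B\app{C}$. Nonterminals with one
of the first two rules produce no hole. We delete unreachable nonterminals.

Use each nonterminal with one of the last three rules as a new tree or context
variable. For each hole-free nonterminal $A$ and each $a\in\Sigma$, introduce a
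sequence variable $A_a$ belonging to $a$. Add, for all $a\in\Sigma$, the atom
$a(A_a)\equiv a(\eps)$ or $a(A_a)\equiv a(B_aC_a)$ for the first two rules, and
$a(A_a)\equiv a(A)$ for the others. The last three rules with $a\in\Sigma$ give
the appropriate one of
\[
A\equiv B(C),\quad A(\hole)\equiv B(C(\hole)),\quad
A\equiv a(B_a),\quad A(\hole)\equiv a(B_a\,\hole\,C_a).
\]
If the label $a$ in a rule is itself a variable, the rule produces $x$,
$X(\hole)$ or $X(t)$. The tree $t$ is produced by a nonterminal with one of the
last three rules, which is found by following concatenation rules. Use the
corresponding atom $A\equiv x$, $A(\hole)\equiv X(\hole)$ or $A\equiv X(B)$,
where $B$ is that nonterminal. A side of an input equation is replaced with such
a nonterminal in the same way.

By induction, the new atoms force each new variable to have its intended value
up to $\equiv$, where a sequence variable is considered below its label. The
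intended values satisfy the new atoms. The formula has polynomial size, so
Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{\bf Unrestricted sequence variables.}
Every sequence variable was tied to one label. Some such restriction is
necessary. The argument is that of B\"uchi and Senger~\cite{BS} for word
equations with letter counting.

\begin{proposition}\label{prop:undec}
Let $f,0,1\notin\As\cup\Cs$ be distinct labels and let $c\in\Cs$. If sequence
variables may occur below both $f$ and $c$, then satisfiability of conjunctions
of equations is undecidable, even without context variables.
\end{proposition}

\begin{proof}
Below $f$, equations are word equations over the equivalence classes of trees. A
word commutes with a primitive word if and only if it is a power of that word.
So $f(x0)\equiv f(0x)$ says that $x\in0^*$. Represent the number $m$ by $0^m$.
Constants and addition are expressed by concatenation. For $x=0^m$, $y=0^n$ and
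$z=0^k$, consider
\begin{gather*}
f(p1)\equiv f(1p),\qquad f(u01)\equiv f(01u),\qquad f(vx1)\equiv f(x1v),\\
c(u)\equiv c(yp),\qquad c(v)\equiv c(zp).
\end{gather*}
The first line says that $p\in1^*$, $u\in(01)^*$ and $v\in(0^m1)^*$. The second
then says that $p=1^n$, $u=(01)^n$, $v=(0^m1)^n$ and $k=mn$. Thus Hilbert's
tenth problem, which is undecidable~\cite{Matiyasevich}, reduces to our problem.
\end{proof}

\section{Future work}

Our proof uses that the interior of a context is contracted in the same way
whatever its argument is. This fails for idempotent symbols, which are also
proposed for study in~\cite{GLMRS}. There an argument can make siblings equal at
arbitrarily many places on the path to the hole. We do not know whether context
unification modulo associativity, commutativity and idempotence is decidable.

The exact complexity of the problems decided here also remains open. Each step
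of the algorithm asks only about word equations and linear equations, but we
have no polynomial bound on the number of steps. Such a bound would give a
nondeterministic polynomial time reduction to word equations with regular
constraints.

\end{document}
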